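# Strong Heegaard diagrams and periodic arc-slides

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the periodic sequences of arc-slides, of genus at least three and with pseudo-Anosov monodromy, whose Heegaard Floer generators all have the same sign. They come from alternating braids. This answers a question of Greene and Levine for the resulting diagrams.

## 1. Introduction

The Heegaard Floer complex $\widehat{CF}$ of a Heegaard diagram of a closed oriented 3-manifold $Y$ is generated by tuples of intersection points [OSz]. Each generator has a sign, and the signed count of the generators is $\pm|H_1(Y;\mathbb Z)|$. (Throughout, the order of an infinite group is taken to be $0$.) Over $\mathbb Z$ the boundary map requires further signs, and for nice diagrams Ozsváth, Stipsicz and Szabó constructed such signs combinatorially [OSS].

In one situation the signs of the generators decide everything. If all generators have the same sign, then the boundary map vanishes, and $\widehat{HF}(Y;\mathbb Z)$ is free of rank $|H_1(Y;\mathbb Z)|$. Following Levine and Lewallen [LL], such a diagram of a rational homology sphere is called *strong*.

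Greene found strong diagrams for the branched double covers of all non-split alternating links [Gr]. Greene and Levine asked whether every manifold with a strong diagram is the branched double cover of an alternating link [GL]. They verified this for diagrams of genus two and for $|H_1(Y;\mathbb Z)|\le 8$; see [U] for related results. A positive answer has to extract an involution of $Y$ from a condition on signs. The rank of the Floer homology cannot supply it, since there are L-spaces with no symmetries [DHL].

In this paper we find the involution for a class of diagrams of arbitrary genus. As in the algorithm of Lipshitz, Ozsváth and Thurston [LOT], we factor the gluing map of a genus-$g$ Heegaard splitting into arc-slides. Consider a sequence of arc-slides which is periodic, with period $m$ and monodromy $\varphi$. Its first $n$ terms, closed up by two handlebodies called *caps*, give a diagram $\mathfrak D_n$ of a manifold $Y_n$. The precise definitions are in Section 2.

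A *chain* is a sequence of simple closed curves in which consecutive curves meet once and all other pairs are disjoint. Call a mapping class *alternating* if, for some chain $c_1,\dots,c_{2g}$, it is a product of right-handed Dehn twists along the $c_i$ with $i$ of one parity and left-handed twists along the others. Such a class commutes with a hyperelliptic involution.

**Theorem 1.1.** *Fix a periodic sequence of arc-slides of genus $g\ge3$ with pseudo-Anosov monodromy $\varphi$. Exactly one of the following holds.*

*(a) For all $n\ge m$ and all caps, the generators of $\mathfrak D_n$ have the same sign and $Y_n$ is the branched double cover of an alternating link. Moreover, $\varphi$ is alternating.*

*(b) There is $\lambda>1$ such that, for all large $n$ and all caps, $\mathfrak D_n$ has more than $\lambda^n|H_1(Y_n;\mathbb Z)|$ generators.*

In particular, if infinitely many of the $\mathfrak D_n$ are strong, then the question of Greene and Levine has a positive answer for every $Y_n$ with $n\ge m$. We also obtain a characterization of alternating braids.

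**Theorem 1.2.** *A pseudo-Anosov mapping class of genus $g\ge3$ is the monodromy of a periodic sequence of arc-slides with infinitely many strong diagrams if and only if it is alternating.*

These results fall short of an answer to the general question. Periodicity is used in an essential way, and we make no claim about arbitrary strong diagrams.

Section 2 contains the definitions, the basic example and a combinatorial rigidity statement, Theorem 2.4. In Section 3 we deduce Theorems 1.1 and 1.2 from it. Theorem 2.4 is proved in Section 4.

## 2. Arc-slides

Let $\Sigma$ be a closed oriented surface of genus $g\ge3$, and put $N=2g$.

A **marking** of $\Sigma$ is a system of oriented embedded loops $e_1,\dots,e_N$, disjoint except for a common vertex, which cut $\Sigma$ into a single polygon. The boundary of the polygon spells a cyclic word $W$ in which each of the $2N$ *letters* $e_i,\bar e_i$ occurs once. Both $e_i$ and $\bar e_i$ have *index* $i$. A **corner** is a pair $(x,y)$ of consecutive letters of $W$. Since there is only one vertex, $y\ne\bar x$.

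The chord of the polygon joining the sides $e_i$ and $\bar e_i$ closes up to the **dual curve** $c_i$, oriented so that $c_i\cdot e_i=1$. The dual curves form a basis of $H_1(\Sigma;\mathbb Z)$. Two of them meet once if their letters interlace in $W$, and are disjoint otherwise.

**Definition 2.1.** The **right slide** at a corner $(x,y)$ replaces the loop $x$ by the diagonal $xy$ of the polygon. The **left slide** at a corner $(y,x)$ replaces $x$ by $yx$. In both cases the new loop keeps the name $x$, and we say that the index of $x$ **absorbs** the index of $y$. The **sign** $\epsilon$ of the slide is $+1$ if $x$ and $y$ are both barred or both unbarred, and $-1$ otherwise.

A right slide changes $W$ by moving $y$ to the place immediately before $\bar x$. A left slide moves $y$ to the place immediately after $\bar x$. If $i$ absorbs $j$, then $c_j$ is the only dual curve which changes, and its class becomes $[c_j]-\epsilon[c_i]$. The arc-slides of [LOT] are the slides which avoid one distinguished corner; we do not need this restriction.

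A sequence of markings $M_t$ $(t\in\mathbb Z)$, each obtained from the previous one by a slide, is **periodic** if the words $W_t$ and the slides repeat with some period $m$. (If they repeat only up to renaming the letters, pass to a multiple of $m$.) The **monodromy** is the mapping class $\varphi$ taking $M_0$ to $M_m$.

Let $G$ be the directed graph on $\{1,\dots,N\}$ with an arrow $i\to j$ for each slide of a period in which $i$ absorbs $j$. The sequence is **irreducible** if $G$ is strongly connected.

### 2.1. Generators

A **cap** of a marking is a $g$-element set $I$ of indices whose dual curves are pairwise disjoint. These curves determine a handlebody. Given caps $I$ of $M_0$ and $J$ of $M_n$, let $Y_n$ be the union of the two handlebodies.

The diagram $\mathfrak D_n$ is obtained by stabilizing this splitting once for each slide. The new 1-handle follows the new curve $c_j$, and the new 2-handle expresses it as a product of the old curves $c_j$ and $c_i^{\pm1}$. Stacking the bordered diagrams of [LOT] gives the same generators. We use only the following description of them, which may be taken as a definition.

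Let $\mathcal C$ be the directed graph whose vertices are the $g$-element subsets $S$ of $\{1,\dots,N\}$. An arrow $i\to j$ of $G$ with $i\in S$ and $j\notin S$ gives an arrow from $S$ to $(S\setminus\{i\})\cup\{j\}$. This arrow has sign $-\epsilon(-1)^r$, where $\epsilon$ is the sign of the slide and $r$ counts the elements of $S$ strictly between $i$ and $j$. We picture $S$ as a set of $g$ tokens moving on $G$.

**Definition 2.2.** A **generator** of $\mathfrak D_n$ is a sequence of subsets
$$S_0=\{1,\dots,N\}\setminus I,\quad S_1,\ \dots,\ S_n=J$$
in which each $S_t$ either equals $S_{t-1}$ or is obtained from it along an arrow belonging to the $t$-th slide. Its **sign** is the product of the signs of the arrows used.

Thus the generators are the terms in the coefficient of $\bigwedge_{i\notin I}[c_i(M_0)]$ in $\bigwedge_{j\in J}[c_j(M_n)]$, expanded one slide at a time. Their signed count is $\pm|H_1(Y_n;\mathbb Z)|$.

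### 2.2. Ordered sequences and duality

Fix $\eta\in\{\pm1\}$. Extend the indices to all integers by setting $e_{i+N}=e_i$ if $\eta=1$, and $e_{i+N}=\bar e_i$ if $\eta=-1$.

Suppose that the letters of a corner can be written with indices differing by $d\le2$. The corner then has **length** $d$. It has **type** $d^+$ if, so written, the letters are both barred or both unbarred, and type $d^-$ otherwise. Since $N\ge6$, this is well defined.

**Definition 2.3.** A sequence of slides is **ordered** if the loops can be numbered and oriented, and $\eta$ chosen, so that every slide takes place at a corner of type $1^+$.

Types are preserved by shifting the indices, negating the indices, barring all letters, and reversing the word. The last operation exchanges right and left slides. We use these symmetries freely.

Drawn through the center of the polygon, the curves $c_i$ form the **dual marking**. With suitable conventions, a corner $(x,y)$ of $W$ corresponds to the corner $(\bar x,y)$ of the dual word. A slide adds an edge and deletes another, so on the dual marking it splits the vertex and contracts an edge. This is again a slide, at the corresponding corner, with the roles of the two indices exchanged.

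Hence the dual of a periodic irreducible sequence is periodic and irreducible, with the same monodromy. After reversing the dual loops of odd index, duality preserves the types $1^+$ and $1^-$, and exchanges $2^+$ with $2^-$. In particular, the dual of an ordered sequence is ordered.

Duality also preserves the manifolds $Y_n$. If $I$ is a cap, then the loops $e_j$ with $j\notin I$ lie in the planar surface $\Sigma\setminus\bigcup_{i\in I}c_i$. They therefore bound disks in the handlebody of $I$. Their intersection numbers vanish, so they do not cross at the vertex. Thus the complement of $I$ is a cap of the dual marking, with the same handlebody.

### 2.3. An example

A **short block** is a subword $x\,y\,\bar x$ whose corners have length one. A **long block** is a subword $x\,y\,y'\,\bar x$ in which $(y,y')$ has type $2^+$ and the index of $x$ lies between those of $y$ and $y'$.

Exactly one of the two end corners of a block has type $1^+$. The **move** of the block is the slide at that corner in which the index of $x$ absorbs. It leaves a short block unchanged as a word. In a long block it *switches* $y$ and $y'$.

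Choose letters $z_i$ of index $i$ so that exactly one of $z_{i-1},z_{i+1}$ is barred for each $1<i<N$. Consider the word
$$Z=z_1\,z_2\,\bar z_1\,z_3\,\bar z_2\,z_4\,\bar z_3\cdots z_N\,\bar z_{N-1}\,\bar z_N .$$
For $g=3$, for instance, we may take
$$Z=e_1\,e_2\,\bar e_1\,\bar e_3\,\bar e_2\,\bar e_4\,e_3\,e_5\,e_4\,e_6\,\bar e_5\,\bar e_6 .$$
The dual curves $c_1,\dots,c_N$ form a chain. The subword from $z_i$ to $\bar z_i$ is a block, which we call block $i$. It is short for $i=1,N$ and long otherwise.

Write block $i$ as $z_i\,w\,\bar z_i$. One move of a short block, or two successive moves of a long block, replace $z_i$ by $z_iw$ if they are right slides and by $z_iw^{-1}$ if they are left slides. The curve $c_i$ is freely homotopic to $w$ and crosses only the loop $z_i$. So this operation applies a Dehn twist $\tau_i$ along $c_i$ to the marking, and right and left slides give twists of opposite handedness.

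The last corner of block $i$ is the first corner of block $i+1$. Hence exactly one of these two blocks moves by right slides, and *the handedness of $\tau_i$ alternates with $i$*. Barring all the $z_i$ with $i$ even reverses every handedness.

Call a sequence **standard** if it has the following two properties.

- Each of its words is obtained from $Z$ by switching some long blocks, no two of them consecutive.
- Each of its slides is the move of a block whose neighbors are not switched.

**Theorem 2.4.** *If a periodic sequence of genus $g\ge3$ is ordered and irreducible, then it or its dual is standard.*

The proof, given in Section 4, follows individual corners through time. A counting argument shows that every corner which changes at all has the shortest possible lifetime. This leaves only a few kinds of slide, and irreducibility then determines the whole word.

## 3. Branched covers of alternating links

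We first prove the main theorems, assuming Theorem 2.4.

**Lemma 3.1.** *A periodic sequence with pseudo-Anosov monodromy is irreducible, and its graph $\mathcal C$ is strongly connected.*

*Proof.* Suppose that no arrow of $G$ leaves some proper non-empty set $A$ of indices. Choose $i\in A$ and $j\notin A$. For every $k\ge0$, the loop $\varphi^k(e_i)$ is homotopic to a product of loops with indices in $A$. So it can be made disjoint from $c_j$. This is impossible for a pseudo-Anosov class [FM, Chapter 14]. Hence $G$ is strongly connected.

It follows that the underlying graph of $\mathcal C$ is connected. It remains to show that each arrow of $\mathcal C$ lies on a directed cycle. The corresponding arrow of $G$ lies on a simple directed cycle. Allow the tokens to move only along this cycle. In the resulting subgraph of $\mathcal C$, every vertex has equal in-degree and out-degree. Every arrow of such a graph lies on a directed cycle. $\square$

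The next argument uses the exchange of two tokens at a branch point, familiar from sliding puzzles on graphs [W].

**Lemma 3.2.** *Suppose in addition that every directed closed path in $\mathcal C$ has sign $+1$. Then the sequence is ordered.*

*Proof.* An arrow traversed backwards can be replaced by a directed path of the same sign. Hence every closed path in the underlying graph of $\mathcal C$ has sign $+1$. Closed paths of length two now show that all slides involving a given pair of indices have the same sign $\epsilon$.

Suppose that a vertex $i$ of $G$ has three distinct neighbors $a,b,c$. Place tokens at $a$ and $b$, and place the other $g-2$ tokens outside $\{i,a,b,c\}$. Move tokens along
$$a,i,c,\qquad\text{then}\qquad b,i,a,\qquad\text{then}\qquad c,i,b.$$
Each of the three edges is used twice, and two tokens are transposed. This closed path has sign $-1$, a contradiction.

So the simple graph underlying $G$ is a path or a cycle. Number its vertices in order. Orient the loops so that the slides involving $\{i,i+1\}$ are positive for $i<N$. Let $\eta$ be the sign of the slides involving $\{N,1\}$, or $1$ if there are none. $\square$

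**Proposition 3.3.** *The monodromy of a standard irreducible periodic sequence is alternating. For $n\ge m$ and any caps, $Y_n$ is the branched double cover of an alternating link.*

*Proof.* The moves of a long block alternately *open* it, by switching it, and *close* it, by switching it back. While it is open, its neighbors do not move. Moves of non-consecutive blocks commute as operations on markings. So a segment of the sequence which begins and ends with $Z$ can be rearranged until each opening is followed at once by its closing. It then represents a product of the twists $\tau_i$.

To apply this to the monodromy, close all open blocks of $M_0$, and do the same for $M_m=\varphi(M_0)$. After commuting moves, the two resulting markings are joined by a segment of the above kind. Hence $\varphi$ is alternating.

Now consider the first $n\ge m$ slides, with caps $I$ and $J$. Every index absorbs during each period, so each long block moves at least twice in this segment.

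Suppose that block $s$ is open in $M_n$. Then $c_{s-1}$ and $c_{s+1}$ intersect, so $J$ omits at least one of $s-1$ and $s+1$. The opening move changes only one of these two curves, and the closing move changes only the other. Consequently one of the following operations leaves the curves of $J$ unchanged:

- commute the last opening of block $s$ to the end of the segment, and delete it;
- append a closing of block $s$.

In the same way, if block $s$ is open in $M_0$, we can either delete its first closing or prepend an opening, without changing the curves of $I$. We may therefore assume that the segment begins and ends with $Z$. Then $Y_n$ has the Heegaard diagram
$$\big(\Sigma,\ \{c_i\}_{i\in I},\ \{\psi(c_j)\}_{j\in J}\big),$$
where $\psi$ is a product of the $\tau_i$.

Present $\Sigma$ as the double cover of the sphere branched over $2g+2$ points on a line, with $c_i$ lying over the segment from the $i$-th point to the next. Then $\psi$ is the lift of a braid word in which the exponent of $\sigma_i$ is $\pm(-1)^i$, with one overall choice of sign [FM, Section 9.4].

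The set $I$ contains no two consecutive indices. Join the $i$-th point to the next for each $i\in I$, and join the two remaining points by an arc passing around the other arcs. This gives a crossingless tangle. Its branched double cover is a handlebody in which the $c_i$ with $i\in I$ bound disks, so it is the handlebody of $I$. The same applies to $J$.

Hence $Y_n$ is the branched double cover of the link obtained by closing the braid with two crossingless tangles. In a checkerboard coloring of this link diagram, the color between strands $i$ and $i+1$ depends only on the parity of $i$. So all crossings have the same type with respect to the coloring, and the diagram is alternating. $\square$

*Proof of Theorem 1.1.* Suppose first that every directed closed path in $\mathcal C$ has sign $+1$. Since $\mathcal C$ is strongly connected, the sign of a directed path depends only on its endpoints. Hence all generators of any $\mathfrak D_n$ have the same sign. By Lemmas 3.1 and 3.2 and Theorem 2.4, the sequence or its dual is standard. Duality preserves $\varphi$ and $Y_n$, so Proposition 3.3 gives (a).

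Suppose next that some directed closed path has sign $-1$. Let $A$ be the matrix, indexed by the $g$-element subsets, which counts the sequences $S_0,\dots,S_m$ of Definition 2.2 with arbitrary prescribed endpoints. Let $B$ count them with signs. The matrix $A$ is irreducible and has positive diagonal, so it is primitive.

Since tokens may wait, a directed path of length $k$ can be followed within $k$ periods. Compare a negative closed path of length $k$ with the constant path. This shows that the entrywise inequality $|B^k|\le A^k$ is strict in some entry. By the Perron–Frobenius theorem, the spectral radii satisfy $\rho(B)<\rho(A)$.

Put $q=\lfloor n/m\rfloor$ and fix $\rho$ with $\rho(B)<\rho<\rho(A)$. For large $n$, the number of generators of $\mathfrak D_n$ is at least a positive constant times $\rho(A)^q$. Their signed count is $O(\rho^q)$. This gives (b). Clearly (a) and (b) exclude each other. $\square$

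*Proof of Theorem 1.2.* One direction follows from Theorem 1.1. For the other, recall that all chains of length $2g$ in $\Sigma$ are equivalent under homeomorphisms. So Section 2.3 realizes any alternating class as the monodromy of a standard sequence.

For a standard sequence, each arrow of $\mathcal C$ has sign $-1$ and changes the sum of the elements of $S$ by one. All generators of $\mathfrak D_n$ therefore have the same sign. Take $n$ divisible by $m$, and take the odd indices as both caps. By Lemma 3.1 there are generators when $n$ is large, and then $\mathfrak D_n$ is strong. $\square$

## 4. The classification of ordered sequences

Fix an ordered irreducible periodic sequence. We now prove Theorem 2.4.

### 4.1. Following the corners

Break a right slide at $(x,y)$ into two stages.

1. Delete $y$. The corner $(x,y)$ *dies*, and the next corner $(y,l)$ becomes $(x,l)$. We call this a **deletion step** of that corner.
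2. Let $(h,\bar x)$ be the corner before $\bar x$ in the resulting word, and insert $y$ there. This corner becomes $(h,y)$, in an **insertion step**. A new corner $(y,\bar x)$ is *born*.

Left slides are treated by reversing the word. A slide **involves** the corner which dies and the corners which take a step.

Two observations will be used repeatedly. A slide which involves no corner inside a given subword leaves that subword intact. If the index of a letter absorbs, then the slide involves a corner adjacent to that letter.

**Lemma 4.1.** *Every corner which takes a step is born, takes exactly two steps, and dies.*

*Proof.* A corner has type $1^-$ when it is born and type $1^+$ when it dies. Each step changes the index of one of its letters by one, so after a single step its length is $0$ or $2$. Hence it takes at least two steps between birth and death.

Every corner which is born dies. Otherwise its translates by all earlier periods would be alive at the same time, whereas a word has only $2N$ corners.

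Each period contains $m$ births and $2m$ steps. The corners which are born already account for at least $2m$ steps per period. So each of them takes exactly two steps, and no other corner takes any. $\square$

### 4.2. The possible slides

Suppose that a word contains both $u\,y\,v$ and $\bar v\,\bar u$, where $(\bar v,\bar u)$ has type $2^-$ and the index of $y$ lies between those of $u$ and $v$. Exactly one of $(u,y)$ and $(y,v)$ has type $1^+$. The slide at that corner in which $y$ is absorbed moves $y$ between $\bar v$ and $\bar u$. We call it the **transfer** of $y$.

A transfer involves the corners $(u,y)$, $(y,v)$ and $(\bar v,\bar u)$. A block move involves exactly the corners inside the block.

**Proposition 4.2.** *Every slide in the sequence is a block move or a transfer.*

*Proof.* By symmetry, consider a right slide at $(e_0,e_1)$, with $l$ and $h$ as above. If $l=\bar e_0$, it is the move of a short block.

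Otherwise its two steps are taken by different corners. By Lemma 4.1, each step either starts from type $1^-$ or ends at type $1^+$. Hence $l\in\{\bar e_2,e_{-1}\}$ and $h\in\{e_{-1},e_2\}$. There are four cases.

| | Before | After | Change in the number of $1^+$ corners |
|---|---|---|---|
| (i) | $e_0e_1e_{-1}\bar e_0$ | $e_0e_{-1}e_1\bar e_0$ | $0$ |
| (ii) | $e_0e_1\bar e_2$ and $e_2\bar e_0$ | $e_0\bar e_2$ and $e_2e_1\bar e_0$ | $0$ |
| (iii) | $e_0e_1\bar e_2$ and $e_{-1}\bar e_0$ | $e_0\bar e_2$ and $e_{-1}e_1\bar e_0$ | $-1$ |
| (iv) | $e_0e_1e_{-1}$ and $e_2\bar e_0$ | $e_0e_{-1}$ and $e_2e_1\bar e_0$ | $+1$ |

Case (i) is the move of a long block, and case (ii) is a transfer. The table also shows that a corner of type $2^+$ can take only a deletion step, and a corner of type $2^-$ only an insertion step. In both situations the result has type $1^+$.

Suppose that case (iii) occurs. It produces the corners
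$$P=(e_0,\bar e_2),\qquad Q=(e_{-1},e_1),\qquad R=(e_1,\bar e_0).$$
By Lemma 4.1, $P$ must take another step. Moves of short blocks do not change the word, and they involve neither $P$ nor $Q$. Consider the first later slide of any other kind which involves $P$, $Q$ or $R$.

If it involves $Q$, it takes place at $(e_0,e_{-1})$ or $(e_1,e_0)$. If it involves $P$, it takes place at $(e_2,e_1)$ or $(\bar e_1,\bar e_0)$. None of these four corners can coexist with $P$, $Q$ and $R$.

So the slide involves $R$ but neither $P$ nor $Q$. There are four ways in which $R$ could take a step.

- A right slide deletes $e_1$. This takes place at $Q$.
- A right slide inserts a letter before $\bar e_0$. This takes place at $P$.
- A left slide deletes $\bar e_0$. Not being the move of a short block, it takes place at $(\bar e_0,\bar e_{-1})$. It then inserts $\bar e_0$ into $Q$.
- A left slide inserts a letter after $e_1$. Not being the move of a short block, it takes place at $(\bar e_2,\bar e_1)$. It then deletes $\bar e_2$ from $P$.

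Each possibility is a contradiction, so case (iii) does not occur. The number of corners of type $1^+$ therefore never decreases. By periodicity, case (iv) does not occur either. $\square$

Not all slides are moves of short blocks. If they were, the word would be constant. For a short block $x\,y\,\bar x$, the indices of $x$ and $y$ could then absorb only each other, contrary to irreducibility.

A move of a long block involves a corner of type $2^+$, and a transfer involves one of type $2^-$. Hence duality exchanges these two kinds of slide. After passing to the dual sequence if necessary, we may assume that *some word of the sequence contains a long block*.

### 4.3. Strings of blocks

From now on a *move* means a block move or a transfer. At the level of words, each move is undone by a move of the same kind. Let $\mathcal W$ be the set of all words obtainable from $W_0$ by moves. It contains every $W_t$, and any two of its words are connected by moves.

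A **string** of length $k$ is a subword
$$U=z_1\,p\,z_2\,\bar z_1\,z_3\,\bar z_2\cdots z_k\,\bar z_{k-1}\,q\,\bar z_k$$
with the following properties:

- each of $p$ and $q$ is a letter or is absent;
- for each $i$, the subword from $z_i$ to $\bar z_i$ is a block;
- at least one of these blocks is long.

For $k=1$ this means a long block $z_1\,p\,q\,\bar z_1$. We also write $z_{k+1}=q$. The reverse of a string is a string.

Choose a string $U$ of maximal length among the words of $\mathcal W$. By symmetry we may assume that $z_i$ has index $i$, and that $p$, if present, has index $0$.

The letters $p$ and $q$ cannot belong to the same loop. If they did, then $k=N-1$ and $U$ would be the whole word. Each dual curve would meet exactly two others, so their intersection matrix would be singular modulo $2$.

A **form** of $U$ is the result of switching some long blocks of $U$, no two of them consecutive. In a form, block $i$ is **intact** if neither of its neighbors is switched. Inspection gives two facts.

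- Every corner inside a form has type $1^+$, $1^-$ or $2^+$. Its first and last corners have length one.
- Every interior letter of a form belongs to a corner of type $2^+$. The only exceptions are $z_2$ when $p$ is absent and $\bar z_{k-1}$ when $q$ is absent.

**Lemma 4.3.** *Suppose that a word of $\mathcal W$ contains a form $U'$ of $U$. Every block which shares a corner with $U'$ is an intact block of $U'$.*

*Proof.* Let $B$ be such a block. If $B$ is contained in $U'$, it runs from some $z_i$ to $\bar z_i$. When block $i$ is not intact, this subword either has at least five letters, or is $z_1z_2z_3\bar z_1$ up to symmetry. Neither is a block.

Suppose then that $B$ extends beyond $U'$, say to the left. The first corner $(z_1,s)$ of $U'$ has length one, so it is not the middle corner of a long block. Hence $B$ is $\bar s\,z_1\,s$ or $\bar s\,r\,z_1\,s$ for some letter $r$.

If $s=p$, switch back all the switched blocks of $U'$. Together with $B$ we obtain a string of length $k+1$, contrary to maximality. This also covers the case $k=1$, since a switched long block is itself a string.

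Otherwise $k\ge2$ and $s=z_2$. Then $\bar z_2$ lies at most three places before $z_2$, and also at most five places after it. The whole word has at most eight letters, contradicting $2N\ge12$. $\square$

**Lemma 4.4.** *In the same situation, suppose that a transfer involves a corner inside $U'$. Then, up to symmetry, $k=2$, the letter $p$ is absent, and the word contains*
$$u\,z_1\,B\,\bar u,\qquad\text{where}\quad B=z_2\,\bar z_1\,q\,\bar z_2\ \text{ or }\ B=z_2\,q\,\bar z_1\,\bar z_2 . \tag{4.1}$$
*Here $u$ has index $0$ and $(\bar z_2,\bar u)$ has type $2^-$.*

*Proof.* Write the transfer in terms of $u\,y\,v$ and $\bar v\,\bar u$. The corner $(\bar v,\bar u)$ is not inside $U'$, so $y$ is a letter of $U'$. Both corners at $y$ have length one.

If $y$ is an interior letter, then up to symmetry $p$ is absent and $y=z_2$. Its neighbors must have different indices, so $U'$ begins with $z_1z_2z_3\bar z_1$. The transfer would require the corner $(\bar z_3,\bar z_1)$, but $\bar z_1$ is preceded by $z_3$.

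So up to symmetry $y=z_1$, and $v$ is the second letter of $U'$.

Suppose that $v=p$, so that $u$ has index $2$. If $k\ge2$, both letters of index $2$ lie in $U'$. Then $u$ is the last letter of $U'$, so $k=2$ and the whole word has at most six letters. If $k=1$, then $u=\bar q$ and the transfer requires the corner $(\bar p,q)$, whereas $q$ is preceded by $p$. By symmetry this disposes of both forms when $k=1$.

Suppose finally that $k\ge2$ and $v=z_2$. Then $u$ has index $0$, and $\bar u$ follows $\bar z_2$. If $p$ were present, we would have $\bar u=p$; but $p$ follows $z_2$. So $p$ is absent. If $k\ge3$, the letter after $\bar z_2$ has index $3$ or $4$, and neither is $0$ modulo $N$. Hence $k=2$. The letter $q$ is present because $U$ contains a long block. This is (4.1). $\square$

**Lemma 4.5.** *No word of $\mathcal W$ contains the subword (4.1).*

*Proof.* Consider the four subwords $u\,z_1\,B\,\bar u$ and $u\,B\,z_1\,\bar u$, with $B$ as in (4.1). We claim that a move involving a corner inside one of them is one of the following:

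- the move of $B$;
- the move of a short block whose outer letters have index $1$;
- the transfer of $z_1$ across $B$.

By symmetry it suffices to check this for $V=u\,z_1\,B\,\bar u$.

The only possible blocks inside $V$ are $B$ and $z_1z_2\bar z_1$. A block which shares a corner with $V$ and extends to the right would contain $(\bar z_2,\bar u)$, which has type $2^-$. One extending to the left would run from $\bar z_1$ to $z_1$, and the whole word would have at most six letters.

A transfer involving $(\bar z_2,\bar u)$ is the transfer of $z_1$. Any other transfer involving a corner inside $V$ moves a letter of $V$ both of whose corners have length one. Apart from $z_1$, the candidates are $z_2$ and $u$.

- A transfer of $z_2$ requires $B=z_2\,q\,\bar z_1\,\bar z_2$ together with the corner $(\bar q,\bar z_1)$. This is impossible.
- A transfer of $u$ requires that $\bar z_1$ be followed by a letter of index $-1$. It is followed by a letter of index $2$ or $3$, and $N\ge6$.

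This proves the claim.

The listed moves permute the four subwords. So if one word of $\mathcal W$ contains one of them, then every word does. Both corners adjacent to $q$ lie inside the subword, and the index of $q$ absorbs in none of the listed moves. Hence it never absorbs, contrary to irreducibility. $\square$

*Proof of Theorem 2.4.* By Lemmas 4.3–4.5, a move involving a corner inside a form of $U$ is the move of an intact block. Such a move produces another form of $U$, and all other moves leave the form unchanged. Hence every word of $\mathcal W$ contains a form of $U$.

If $p$ or $q$ were present, its index would therefore never absorb. By irreducibility, both are absent. The indices $1,\dots,k$ then absorb only one another, so irreducibility also gives $k=N$.

Thus $U$ is the word $Z$, and every $W_t$ is a form of $Z$. Each slide involves at least two corners, so it involves one inside this form. It is therefore the move of an intact block, and the sequence is standard. $\square$
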